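\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Poisson}{Poisson}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{An Elementary Proof of the Detection Boundary\\ for Sparse Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kotekal's formula for the detection boundary of a general sparse mixture. The proof uses neither the Hellinger distance nor Varadhan's lemma. Planting signals one at a time shows that the total variation distance between the hypotheses is at most twice the signal fraction times the area under an explicit decreasing curve. A large rectangle under the same curve gives a consistent counting test. The argument also proves the adaptive optimality of Gao and Ma's Higher Criticism statistic, without the convexity assumption previously placed on the rate function.
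\end{abstract}

\section{Introduction}

In a large screening experiment, only a few of the units may carry a signal, and each signal may be too faint to locate. One can still ask how rare the signals can be before their presence goes unnoticed (the detection problem), and whether a single test works at every detectable level of rarity (the adaptation problem). The standard model is
\begin{align}
H_0 &: X_1,\dots,X_n \overset{iid}{\sim} P_n, \label{eq:H0}\\
H_1 &: X_1,\dots,X_n \overset{iid}{\sim} (1-\varepsilon)P_n+\varepsilon Q_n, \qquad \varepsilon=n^{-\beta}. \label{eq:H1}
\end{align}
A sequence of tests is called consistent if the sum of its two error probabilities tends to zero.

For the normal location mixture, Ingster \cite{ingster} found the critical value of $\beta$, and Donoho and Jin \cite{dj} showed that Higher Criticism attains it adaptively. Cai and Wu \cite{cw} treated general mixtures on the real line by computing the order of the Hellinger distance between $P_n$ and the mixture. Ditzhaus \cite{ditzhaus} enlarged the class of univariate models, and Ditzhaus and Janssen \cite{dja} characterized detectability through truncated moments of the likelihood ratio.

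Kotekal \cite{kotekal} obtained a formula on general sample spaces: when the normalized log-likelihood ratio obeys a large deviation principle, the boundary can be read off from the rate function. That proof combines the Hellinger method of \cite{cw} with versions of Varadhan's integral lemma for open and closed sets, and it is the only proof of the formula that we know. A separate argument in \cite{kotekal}, based on subdifferential calculus, shows that a Higher Criticism statistic of Gao and Ma \cite{gm} is optimal when the rate function is convex.

This paper has two aims. The first is to prove the formula, at full strength, from two elementary inequalities that hold for every $n$. The main idea is that $j$ planted signals are at most $j$ times as visible as one. This replaces the product likelihood ratio by a sum, which the triangle inequality splits into binomial counts. The second aim is to show that the same inequalities give the optimality of Higher Criticism for nonconvex rate functions as well.

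Several ingredients are borrowed. The problem with exactly one planted signal goes back to Dobrushin \cite{dobrushin}, and related sums control privacy in the shuffle model \cite{bbgn}. Our reduction to that problem combines two standard devices, the hybrid argument and Poisson splitting; we know of no earlier use of it for sparse mixtures. The analysis of an exceedance count by Chebyshev's inequality is that of \cite{dj,gm}, and it appears with the same thresholds in \cite[Section 3]{kotekal}. Statement numbers from \cite{kotekal} refer to its arXiv version.

\subsection*{Organization}
Section \ref{sec:detection} states the detection boundary and outlines the proof. Section \ref{sec:HC} treats Higher Criticism, Section \ref{sec:examples} gives two examples, and Section \ref{sec:discussion} compares the two proofs and records a by-product. All proofs are in Section \ref{sec:proofs}. The proof of the main result is Sections \ref{sec:tools} and \ref{sec:main-proof}.

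\subsection*{Notation}
We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $a_+=a\vee0$, and $\log_n x=\log x/\log n$, with $\log_n0=-\infty$. The $n$-fold product of $P$ is $P^n$, and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The symbol $E_0$ denotes expectation under $H_0$. Limits are taken as $n\to\infty$.

\section{A counting perspective on detection limits}\label{sec:detection}

\subsection{Preliminaries}

The following assumption is made throughout.

\begin{assumption}\label{as:ac}
$P_n$ and $Q_n$ are probability measures on a measurable space $\mathcal X$, and $Q_n\ll P_n$. We write $L_n=dQ_n/dP_n:\mathcal X\to[0,\infty)$.
\end{assumption}

\begin{definition}
Let $V_n(\beta)=\TV\big(P_n^n,((1-n^{-\beta})P_n+n^{-\beta}Q_n)^n\big)$, so that $1-V_n(\beta)$ is the smallest possible sum of error probabilities in \eqref{eq:H0}--\eqref{eq:H1}. With the convention $\sup\emptyset=0$, set
\[
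\overline\beta^*=\inf\{\beta\ge0:V_n(\beta)\to0\},\qquad
\underline\beta^*=\sup\{\beta\ge0:V_n(\beta)\to1\}.
\]
\end{definition}

\begin{definition}
The \emph{large deviation principle under the null} holds with rate function $I:\R\to[0,\infty]$ if $I$ has compact sublevel sets and, for every Borel set $\Gamma\subset\R$,
\[
-\inf_{\Gamma^\circ}I\le\liminf\log_nP_n(\log_nL_n\in\Gamma)\le\limsup\log_nP_n(\log_nL_n\in\Gamma)\le-\inf_{\overline\Gamma}I .
\]
\end{definition}

\subsection{Main results}

Given a rate function $I$, define
\[
b(t)=\frac12+t-I(t)+\frac{1\wedge I(t)}2,\qquad
\overline\beta^\#=\frac12\vee\sup_{t\ge0}b(t),\qquad
\underline\beta^\#=\sup_{t>0}b(t).
\]
The next three statements are Theorem 1, Theorem 2 and Corollary 1 of \cite{kotekal}, except that our Theorem \ref{thm:lower} does not need the tail condition \eqref{eq:tail}.

\begin{theorem}\label{thm:upper}
Assume the large deviation principle under the null, and assume that for some $\gamma>1$,
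\begin{equation}\label{eq:tail}
\limsup\log_nE_0\big[L_n(X_1)^\gamma\big]<\infty .
\end{equation}
Then $V_n(\beta)\to0$ for every $\beta>\overline\beta^\#$. In particular $\overline\beta^*\le\overline\beta^\#$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Assume the large deviation principle under the null. Then $V_n(\beta)\to1$ whenever $0\le\beta<\underline\beta^\#$. In particular $\underline\beta^\#\le\underline\beta^*$.
\end{theorem}

\begin{corollary}\label{cor:main}
If the hypotheses of Theorem \ref{thm:upper} hold and $\underline\beta^\#=\overline\beta^\#$, then $\underline\beta^*=\overline\beta^*=\beta^*$, where
\[
\beta^*=\frac12+0\vee\sup_{t\ge0}\Big\{t-I(t)+\frac{1\wedge I(t)}2\Big\}.
\]
\end{corollary}

Since $b(0)\le\frac12$, the condition $\underline\beta^\#=\overline\beta^\#$ just says that $\underline\beta^\#\ge\frac12$. This holds if $I$ is right-continuous at $0$ and $b(t)\ge\frac12$ for some $t\ge0$, which gives Corollary 2 of \cite{kotekal}.

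Both theorems come from one curve. For $u>0$ let
\begin{equation}\label{eq:curve}
N_n(u)=\sum_{i=1}^n\mathbf 1_{\{L_n(X_i)>u\}},\qquad
m_n(u)=nP_n(L_n>u),\qquad
w_n(u)=m_n(u)\wedge\sqrt{m_n(u)} .
\end{equation}
Thus $N_n(u)$ is an exceedance count and $m_n(u)$ is its null mean. The function $w_n$ is nonincreasing, and we denote the area under it by
\[
a_n=\int_0^\infty w_n(u)\,du .
\]
Detection is impossible if $\varepsilon a_n\to0$ (Lemma \ref{lem:area}). It is possible if $\varepsilon$ times the area $(u-1)w_n(u)$ of an inscribed rectangle tends to infinity for some $u=u_n>1$ (Lemma \ref{lem:rectangle}). It remains only to compute the exponents of these areas, which requires the large deviation principle on half-lines alone (Lemma \ref{lem:exponent}).

\section{Higher Criticism without convexity}\label{sec:HC}

For a fixed $\delta>0$, the statistic of Gao and Ma \cite{gm} and the associated test are
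\[
\HC_n^*=\sup_{u>0:\ 0<m_n(u)<n}\frac{|N_n(u)-m_n(u)|}{\sqrt{m_n(u)(1-m_n(u)/n)}},\qquad
\psi_n=\mathbf 1_{\{\HC_n^*>\sqrt{2(1+\delta)\log\log n}\}} ,
\]
with $\HC_n^*=0$ if no $u$ qualifies. The test does not depend on $\beta$. Its performance is expressed in \cite{kotekal} through a number $\underline\beta^{\HC}$, which in our notation is
\[
\underline\beta^{\HC}=\sup_{\{u_n\}\subset(0,\infty)}\liminf\log_ng_n(u_n),\qquad
g_n(u)=\frac{nQ_n(L_n>u)}{1\vee\sqrt{m_n(u)}} .
\]

\begin{theorem}\label{thm:HC}
Under the hypotheses of Theorem \ref{thm:upper}, $\psi_n$ is consistent whenever $0<\beta<\underline\beta^\#$, and $\underline\beta^\#\le\underline\beta^{\HC}\le\overline\beta^\#$. Hence, under the hypotheses of Corollary \ref{cor:main}, $\underline\beta^{\HC}=\beta^*$ and $\psi_n$ is consistent for all $0<\beta<\beta^*$.
\end{theorem}

This contains Theorem 4 of \cite{kotekal}, which assumes in addition that $I$ is convex and imposes conditions on its derivative and on its behavior at the ends of its domain.

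\section{Examples}\label{sec:examples}

Both models below are taken from \cite[Section 4]{kotekal}.

\subsection{Ingster--Donoho--Jin}
Let $P_n=N(0,1)$ and $Q_n=N(\sqrt{2r\log n},1)$ with $r>0$. Under the null, $\log_nL_n$ has law $N(-r,2r/\log n)$, so $I(t)=(t+r)^2/(4r)$. Condition \eqref{eq:tail} holds because $E_0[L_n(X_1)^2]=n^{2r}$. Substituting $t=2x\sqrt r-r$ gives
\[
b(t)=\tfrac12-(x-\sqrt r)^2+\tfrac12(1\wedge x^2),\qquad x>\sqrt r/2 .
\]
The maximum is at $x=2\sqrt r$ when $r\le\frac14$, and at $x=1\vee\sqrt r$ otherwise. So $\beta^*=\frac12+r$ in the first case, and $\beta^*=1-(1-\sqrt r)_+^2$ in the second.

\subsection{Stochastic block model}
Let $B_p$ be the Bernoulli law, and put $p=n^r/(1+n^r)$ and $q=1-p$, with $r>0$. Take
\[
P_n=\tfrac12B_p\otimes B_p+\tfrac12B_q\otimes B_q,\qquad Q_n=\tfrac12B_p\otimes B_q+\tfrac12B_q\otimes B_p .
\]
Under the null the two bits differ with probability $\pi_n=2pq=n^{-r+o(1)}$. The likelihood ratio is $(1-\pi_n)/\pi_n$ when they differ and the reciprocal when they agree. Thus \eqref{eq:tail} holds, $I(-r)=0$, $I(r)=r$, and $I=\infty$ elsewhere, so $\beta^*=b(r)=(1+1\wedge r)/2$. As noted in \cite{kotekal}, the optimality theorem there does not cover this nonconvex $I$. Theorem \ref{thm:HC} shows that $\psi_n$ attains the boundary.

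\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the Hellinger proof}
The proof in \cite{kotekal} passes from total variation to the Hellinger distance and tensorizes it. It then bounds the Hellinger integrand above and below by a lemma of \cite{cw}, applies Varadhan's lemma on closed and on open sets, and solves the resulting inequality between exponents for $\beta$.

None of these steps occurs here. Our bounds involve $\varepsilon$ only as a scalar factor, so the boundary appears directly as the growth exponent of an area. Because $w_n$ is monotone, all that is left of the Laplace method behind Varadhan's lemma \cite[Section 4.3]{dz} is one upper Riemann sum. The Hellinger method does give more in one respect: below the boundary it yields error bounds that are exponentially small in a power of $n$, whereas ours are polynomially small.

\subsection{Beyond the large deviation principle}
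Above $\frac12$, the area determines the detection limits with no regularity at all.

\begin{proposition}\label{prop:general}
Let $\underline\alpha=\liminf\log_na_n$ and $\overline\alpha=\limsup\log_na_n$. Under Assumption \ref{as:ac} alone,
\[
\tfrac12\vee\underline\beta^*=\tfrac12\vee\underline\alpha,\qquad \tfrac12\vee\overline\beta^*=\tfrac12\vee\overline\alpha .
\]
If $\underline\beta^*>\frac12$, then $\psi_n$ is consistent for all $0<\beta<\underline\beta^*$.
\end{proposition}

This by-product is not used in the other proofs. It is a relative of the criterion in \cite{dja}, and of the theorem that thresholding a likelihood ratio to one bit preserves the squared Hellinger distance up to a logarithmic factor \cite{bnop,pjl}.

\section{Proofs}\label{sec:proofs}

\subsection{Useful results}\label{sec:tools}

The first two lemmas concern a fixed $n$, and we drop it from the subscripts in \eqref{eq:curve} and from $P_n,Q_n,L_n$.

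\begin{lemma}[Area]\label{lem:area}
If $0<\varepsilon\le\frac12$, then
\[
\TV\big(P^n,((1-\varepsilon)P+\varepsilon Q)^n\big)\le\varepsilon\,E_0\Big|\sum_{i=1}^n(L(X_i)-1)\Big|\le2\varepsilon\int_0^\infty w(u)\,du .
\]
\end{lemma}

\begin{proof}
Let $K$ be the Markov kernel on $\mathcal X^n$ that overwrites a uniformly chosen coordinate with a fresh draw from $Q$, and let $\mu_j=P^nK^j$. A Markov kernel cannot increase total variation, so $\TV(\mu_j,\mu_{j+1})\le\TV(\mu_0,\mu_1)$. Therefore
\[
\TV(\mu_0,\mu_j)\le j\,\TV(\mu_0,\mu_1).
\]
Put $s=-\log(1-\varepsilon)\le2\varepsilon$. Starting from $P^n$, apply $K$ an independent $\Poisson(ns)$ number of times. The coordinates are chosen independent $\Poisson(s)$ numbers of times, so they are overwritten independently, each with probability $1-e^{-s}=\varepsilon$. The result has law $((1-\varepsilon)P+\varepsilon Q)^n$. Averaging the last display over the Poisson number of steps bounds its distance from $P^n$ by $2n\varepsilon\TV(\mu_0,\mu_1)$. This is the first inequality, because $d\mu_1/d\mu_0=\frac1n\sum_iL(x_i)$.

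For the second, integrate $L=\int_0^\infty\mathbf 1_{\{L>u\}}\,du$ against the sample and against $P$ to get
\[
\sum_{i=1}^n(L(X_i)-1)=\int_0^\infty(N(u)-m(u))\,du .
\]
Under the null, $N(u)$ is nonnegative with mean $m(u)$ and variance at most $m(u)$. Hence $E_0|N(u)-m(u)|\le(2m(u))\wedge\sqrt{m(u)}\le2w(u)$.
\end{proof}

\begin{lemma}[Rectangle]\label{lem:rectangle}
Let $0<\varepsilon\le1$ and $u>1$, and suppose $m=m(u)>0$. Put $\Delta=\varepsilon(nQ(L>u)-m)$ and $\rho=\Delta/(1\vee\sqrt m)$. Then
\[
\rho\ge\varepsilon(u-1)w(u),
\]
and the test that rejects when $N(u)>m+\Delta/2$ has error probabilities summing to at most $8/\rho^2+4/\rho$.
\end{lemma}

\begin{proof}
We have $nQ(L>u)\ge um$ and $m/(1\vee\sqrt m)=w(u)$, which gives the first claim. The count $N(u)$ is binomial, with mean $m$ under $H_0$ and $m+\Delta$ under $H_1$. By Chebyshev's inequality the errors sum to at most $4m/\Delta^2+4(m+\Delta)/\Delta^2\le8/\rho^2+4/\rho$.
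\end{proof}

Let $h(x)=x\wedge\frac x2$, a continuous increasing function on $[-\infty,1]$. The definitions of $w_n$ and $b$ can be rewritten as
\begin{equation}\label{eq:h}
\log_nw_n(u)=h\big(1+\log_nP_n(L_n>u)\big),\qquad b(t)=t+h\big(1-I(t)\big).
\end{equation}

\begin{lemma}[Exponents]\label{lem:exponent}
Under the large deviation principle, if $0\le c<t$ then
\[
c+h(1-I(t))\le\liminf\log_n\big(n^cw_n(n^c)\big)\le\limsup\log_n\big(n^cw_n(n^c)\big)\le\overline\beta^\# .
\]
\end{lemma}

\begin{proof}
Take $\Gamma=(c,\infty)$ in the large deviation principle. All limit points of $\log_nP_n(L_n>n^c)$ then lie between $-I(t)$ and $-\inf_{v\ge c}I(v)$. Now use \eqref{eq:h}, noting that $c+h(1-I(v))\le b(v)\le\overline\beta^\#$ for $v\ge c$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:upper}, Theorem \ref{thm:lower} and Corollary \ref{cor:main}}\label{sec:main-proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
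By \eqref{eq:tail} and Markov's inequality, there is $C>0$ such that $w_n(u)\le m_n(u)\le n^Cu^{-\gamma}$ for all large $n$ and all $u>0$. Fix $\eta>0$ and an integer $k$ with $k\eta(\gamma-1)\ge C$. Since $w_n$ is nonincreasing and at most $\sqrt n$,
\[
a_n\le\sqrt n+\sum_{j=0}^{k-1}n^{(j+1)\eta}w_n(n^{j\eta})+\int_{n^{k\eta}}^\infty n^Cu^{-\gamma}\,du .
\]
The integral is at most $1/(\gamma-1)$. By Lemma \ref{lem:exponent}, each of the $k$ summands is at most $n^{\overline\beta^\#+\eta+o(1)}$. As $\overline\beta^\#\ge\frac12$ and $\eta$ is arbitrary,
\begin{equation}\label{eq:area}
\limsup\log_na_n\le\overline\beta^\# .
\end{equation}
For $\beta>\overline\beta^\#$ and large $n$, Lemma \ref{lem:area} gives $V_n(\beta)\le2n^{-\beta}a_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $t>0$ with $b(t)>\beta$, and then $c\in(0,t)$ with $c+h(1-I(t))>\beta$. Apply Lemma \ref{lem:rectangle} with $u=n^c$. By Lemma \ref{lem:exponent}, there is $\eta>0$ such that for all large $n$,
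\begin{equation}\label{eq:rho}
\rho\ge n^{-\beta}(n^c-1)w_n(n^c)\ge n^\eta .
\end{equation}
So the test of Lemma \ref{lem:rectangle} is consistent, and $V_n(\beta)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Here $\underline\beta^\#=\overline\beta^\#=\beta^*$. By the two theorems, $V_n(\beta)\to1$ for $0\le\beta<\beta^*$ and $V_n(\beta)\to0$ for $\beta>\beta^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HC}}

The cutoff in $\psi_n$ is calibrated by a classical result, which also underlies the calibration in \cite{dj,kotekal}. For independent uniform variables $U_i$ on $(0,1)$, Eicker \cite{eicker} and Jaeschke \cite{jaeschke} showed that
\begin{equation}\label{eq:EJ}
\frac1{\sqrt{2\log\log n}}\ \sup_{0<v<1}\frac{|\sum_{i=1}^n\mathbf 1_{\{U_i\le v\}}-nv|}{\sqrt{nv(1-v)}}\to1\quad\text{in probability.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:HC}]
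Let $F_n$ be the null distribution function of $L_n$. Under the null we may represent $L_n(X_i)$ as $F_n^{-1}(U_i)$. Then $\HC_n^*$ is the supremum in \eqref{eq:EJ} restricted to the values $v=F_n(u)$, so the Type I error vanishes.

In the setting of Lemma \ref{lem:rectangle} we have $0<m\le n/u<n$. Whenever the test of that lemma rejects, $\HC_n^*>\Delta/(2\sqrt m)\ge\rho/2$. Hence
\begin{equation}\label{eq:power}
P_{H_1}\big(\HC_n^*\le\rho/2\big)\le8/\rho^2+4/\rho .
\end{equation}
For $\beta<\underline\beta^\#$, \eqref{eq:rho} shows that $\rho$ grows polynomially, so the Type II error vanishes too.

Finally, $nQ_n(L_n>u)=\int_0^\infty m_n(u\vee v)\,dv$, and $m_n(u\vee v)\le w_n(v)\big(1\vee\sqrt{m_n(u)}\big)$ by monotonicity. Together with $nQ_n(L_n>u)\ge u\,m_n(u)$, this gives
\begin{equation}\label{eq:sandwich}
u\,w_n(u)\le g_n(u)\le a_n\qquad\text{for all }u>0 .
\end{equation}
The right inequality and \eqref{eq:area} give $\underline\beta^{\HC}\le\overline\beta^\#$. The left inequality and Lemma \ref{lem:exponent}, with $c\uparrow t$, give $\underline\beta^{\HC}\ge b(t)$ for every $t>0$.
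\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}

\begin{proof}[Proof of Proposition \ref{prop:general}]
By Lemma \ref{lem:area}, $V_n(\beta)\to0$ for $\beta>0\vee\overline\alpha$, and $\liminf V_n(\beta)=0$ for $\beta>0\vee\underline\alpha$. Thus $\overline\beta^*\le0\vee\overline\alpha$ and $\underline\beta^*\le0\vee\underline\alpha$.

For the converse, let $G_n=\sup_{u\ge2}g_n(u)$. Markov's inequality gives $m_n(n)\le1$, so $\int_n^\infty w_n\le nQ_n(L_n>n)=g_n(n)$. On $[2,n]$ we have $w_n(u)\le G_n/u$ by \eqref{eq:sandwich}, which needs only Assumption \ref{as:ac}. Therefore
\[
a_n\le2\sqrt n+(1+\log n)G_n .
\]
Also, for $u\ge2$ we have $m_n(u)\le nQ_n(L_n>u)/2$, so $\rho\ge\varepsilon g_n(u)/2$ in Lemma \ref{lem:rectangle}.

Let $\alpha>\frac12$ and $0\le\beta<\alpha$. Along any subsequence on which $a_n\ge n^\alpha$, we can now choose $u_n\ge2$ with $\rho\ge n^{\alpha-\beta-o(1)}$. Along it, $V_n(\beta)\to1$ by Lemma \ref{lem:rectangle}, and both errors of $\psi_n$ vanish by \eqref{eq:EJ} and \eqref{eq:power}. If $\alpha<\overline\alpha$, such a subsequence exists, so $\overline\beta^*\ge\alpha$. If $\alpha<\underline\alpha$, it can be taken to contain all large $n$, so $\underline\beta^*\ge\alpha$ and $\psi_n$ is consistent. Taking the supremum over such $\alpha$ completes the proof.
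\end{proof}

\begin{thebibliography}{99}

\bibitem{bbgn} B. Balle, J. Bell, A. Gasc\'on and K. Nissim. The privacy blanket of the shuffle model. In \emph{Advances in Cryptology -- CRYPTO 2019}. arXiv:1903.02837.

\bibitem{bnop} A. Bhatt, B. Nazer, O. Ordentlich and Y. Polyanskiy. Information-distilling quantizers. \emph{IEEE Trans. Inform. Theory} 67(4), 2021.

\bibitem{cw} T. T. Cai and Y. Wu. Optimal detection of sparse mixtures against a given null distribution. \emph{IEEE Trans. Inform. Theory} 60(4), 2014. arXiv:1211.2265.

\bibitem{dz} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{ditzhaus} M. Ditzhaus. Signal detection via Phi-divergences for general mixtures. \emph{Bernoulli} 25(4A):3041--3068, 2019.

\bibitem{dja} M. Ditzhaus and A. Janssen. Detectability of nonparametric signals: higher criticism versus likelihood ratio. \emph{Electron. J. Statist.} 12(2), 2018. arXiv:1709.07264.

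\bibitem{dobrushin} R. L. Dobrushin. A statistical problem arising in the theory of detection of signals in the presence of noise in a multi-channel system and leading to stable distribution laws. \emph{Theory Probab. Appl.} 3(2), 1958.

\bibitem{dj} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32(3):962--994, 2004.

\bibitem{eicker} F. Eicker. The asymptotic distribution of the suprema of the standardized empirical processes. \emph{Ann. Statist.} 7(1):116--138, 1979.

\bibitem{gm} C. Gao and Z. Ma. Testing equivalence of clustering. \emph{Ann. Statist.} 50(1), 2022. arXiv:1910.12797.

\bibitem{ingster} Yu. I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6(1):47--69, 1997.

\bibitem{jaeschke} D. Jaeschke. The asymptotic distribution of the supremum of the standardized empirical distribution function on subintervals. \emph{Ann. Statist.} 7(1):108--115, 1979.

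\bibitem{kotekal} S. Kotekal. Statistical limits of sparse mixture detection. \emph{Electron. J. Statist.} 16(2):4982--5018, 2022. arXiv:2104.02507.

\bibitem{pjl} A. Pensia, V. Jog and P.-L. Loh. Communication-constrained hypothesis testing: optimality, robustness, and reverse data processing inequalities. arXiv:2206.02765, 2022.

\end{thebibliography}

\end{document}
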